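\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A formula for Hensley's constant]{A formula for Hensley's constant and other variances of continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Apply Euclid's algorithm to a random reduced fraction in $(0,1)$ with denominator at most $Q$. The mean number of divisions is asymptotic to $(12\log 2/\pi^2)\log Q$ \cite{Heilbronn, Dixon}. Hensley \cite{Hensley} proved in 1994 that the number of divisions is asymptotically Gaussian, with variance asymptotic to $H\log Q$, where
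$$H=0.51606\ldots$$
This constant is defined by perturbing an eigenvalue of a transfer operator. In contrast with the mean, no finite expression for it in terms of classical functions has been known \cite{FV, Finch, Lhote}. We give such an expression. It involves the modular invariant $j(z)=e^{-2\pi i z}+744+\ldots$ and Euler's constant $\gamma$.

\begin{thm}\label{thmHensley}
Hensley's constant is
$$H=\frac{144\log^2 2}{\pi^4}\left(3\log 2+2\gamma-2\,\frac{\zeta'(2)}{\zeta(2)}-2\right)+\frac{12}{\pi^2}\log\frac{40}{9}-\frac{24}{\pi^4}\,I\ ,$$
where $I$ is the absolutely convergent integral
$$I=\int_1^\infty\!\!\int_1^\infty \log\big|j(it)-j(iu)\big|\ \frac{15\,t\,dt}{(4+t^2)(1+4t^2)}\ \frac{15\,u\,du}{(4+u^2)(1+4u^2)}\ .$$
\end{thm}

To compute means in the metric theory of continued fractions one only needs Gauss's solution of $f=Lf$, where $L$ is the Gauss--Kuzmin operator. Variances require the solution of the inhomogeneous equation $f-Lf=g$. We show that for analytic $g$ this equation can be solved by integrating $\log|j(it)-j(iu)|$ along the imaginary axis in both variables (theorem \ref{thmSolution}).

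Besides theorem \ref{thmHensley}, this gives formulae for the variance of every additive cost of logarithmic growth in Euclid's algorithm, and for the variances attached to digit frequencies and to the constants of Khinchin and L\'evy (theorem \ref{thmVariance}). Iterating the integrals yields all the higher derivatives of the eigenvalue.

\section{Continued fractions and transfer operators}\label{sectTransfer}
We recall what is needed about the Gauss map, and refer to \cite{IK, BV} for details. Throughout, $\ell=\log 2$, and an integral written without limits is over $[0,1]$ with respect to Lebesgue measure.

\subsection{The Gauss--Kuzmin operator}
Let $a(x)=\lfloor 1/x\rfloor$ be the first partial quotient of $x\in(0,1]$, and let $T(x)=1/x-a(x)$. Set
$$L_sf(x)=\sum_{n\geq1}\frac{1}{(x+n)^{2s}}\,f\Big(\frac1{x+n}\Big)\ ,\qquad L=L_1\ ,\qquad h(x)=\frac{1}{\ell\,(1+x)}\ .$$
The following facts are classical (\cite{BV}, proposition 0).
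\begin{itemize}
\item The $L_s$ form an analytic family of bounded operators on $C^1[0,1]$ for $\re(s)>1/2$.
\item The operator $L$ preserves integrals, and has the simple eigenvalue $1$ with eigenfunction $h$. The rest of its spectrum lies in a disc of radius $<1$ about the origin.
\item This eigenvalue extends to an eigenvalue $\lambda(s)=e^{P(s)}$ of $L_s$ which is analytic near $s=1$, and $P'(1)=2\int h\log x=-\pi^2/(6\ell)$.
\end{itemize}
Let $\Pi_s$ be the spectral projector of $\lambda(s)$. For $s\neq 1$ close to $1$ we can write
\begin{equation}\label{resolvent}
(1-L_s)^{-1}=\frac{\Pi_s}{1-\lambda(s)}+N_s\ ,
\end{equation}
where $\Pi_s$ and $N_s$ are analytic at $s=1$. If moreover $s>1$, this operator is the sum of the convergent series $\sum_{n\geq0}L_s^n$. We have $\Pi_1f=h\int f$, and the operator $N=N_1=\sum_{n\geq0}(L^n-\Pi_1)$ satisfies
\begin{equation}\label{Nproperties}
Nh=0\ ,\qquad \int Nf=0\ ,\qquad N(f-Lf)=f-h\int f\ .
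\end{equation}

\subsection{Variances}
For $F\in L^2[0,1]$ such that $\int Fh=0$, define
\begin{equation}\label{GreenKubo}
V(F)=\int F^2h+2\sum_{n\geq1}\int F\,L^n(Fh)
\end{equation}
whenever the series converges. Its $n$th term equals $\int F\,(F\circ T^n)\,h$. Therefore the variance of $F+F\circ T+\ldots+F\circ T^{n-1}$ with respect to $h\,dx$ is $nV(F)+o(n)$. These are the variances in the central limit theorems for continued fractions, which go back to Doeblin \cite{Doeblin}; see \cite{IK}, chapter 3.

Now attach a cost $c(n)\geq0$ to a division with quotient $n$, where $c$ is not identically zero and $c(n)=O(\log 2n)$. Let $\lambda(s,w)$ be the leading eigenvalue of $f\mapsto L_s(e^{w\,c\circ a}f)$, which is analytic near $(1,0)$. Define $\sigma(w)$ by $\lambda(\sigma(w),w)=1$ and $\sigma(0)=1$. Baladi and Vall\'ee (\cite{BV}, theorem 3) proved that the total cost of Euclid's algorithm on a random reduced fraction with denominator $\leq Q$ is asymptotically Gaussian, with variance
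$$\delta^2(c)\log Q+O(1)\ ,\qquad\hbox{where}\quad\delta^2(c)=2\sigma''(0)\ .$$
This constant is also of the form \eqref{GreenKubo}:
\begin{equation}\label{deltaV}
\delta^2(c)=\frac{12\ell}{\pi^2}\,V(F)\ ,\qquad F=c\circ a+\beta\log x\ ,\qquad \beta=\frac{12\ell}{\pi^2}\int (c\circ a)\,h\ .
\end{equation}
Indeed, $\int Fh=0$ and $\sigma'(0)=\beta/2$. Differentiating $\lambda(\sigma(w),w)=1$ twice shows that $|P'(1)|\,\sigma''(0)$ is the second derivative at $w=0$ of $\lambda(1+\beta w/2,w)$, which is the leading eigenvalue of $f\mapsto L(e^{wF}f)$. This eigenvalue equals $\int e^{wF}f_w$, where $f_w$ is the eigenfunction with integral $1$. The derivative of $f_w$ at $w=0$ is $NL(Fh)$, so the second derivative in question is $V(F)$.

\begin{example}(Hensley's constant). For $c=1$ we have $P(\sigma(w))=-w$, and hence
\begin{equation}\label{Hdef}
H=\delta^2(1)=\frac{2P''(1)}{|P'(1)|^3}=\frac{12\ell}{\pi^2}\,\frac{P''(1)}{P'(1)^2}\ .
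\end{equation}
This number was evaluated numerically by Flajolet and Vall\'ee \cite{FV}. Lhote \cite{Lhote} proved that it can be computed in polynomial time from matrix truncations of $L_s$. Ustinov \cite{Ustinov} derived the asymptotics of the variance by arithmetic methods, which express $H$ by means of singular series.
\end{example}

\section{Integrals along the imaginary axis}\label{sectSolution}
Let $\A$ be the space of functions which are holomorphic in a neighbourhood of the closed disc with diameter $[0,1]$, and real on $[0,1]$. The maps $z\mapsto 1/(1+z)$ and $z\mapsto z/(1+z)$ send the half-plane $\re(z)\geq0$ into this disc. For $g\in\A$ we may therefore set
$$g^*(z)=\frac1{(1+z)^2}\left(g\Big(\frac1{1+z}\Big)+g\Big(\frac z{1+z}\Big)\right)\ ,\qquad \rho_g(t)=-\im g^*(it)\ .$$
For $t,u>0$, write
$$G(t,u)=\log\big|j(it)-j(iu)\big|\ ,\qquad b(x,t)=\frac{t}{x^2+t^2}\ ,\qquad k(x,t)=\frac{2xt}{(x^2+t^2)^2}\ .$$
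Then $k=-\partial b/\partial x$, and we have the inversion formulae
\begin{equation}\label{inversion}
G(t^{-1},u)=G(t,u)=G(t,u^{-1})\ ,\qquad t^{-2}k(x,t^{-1})=x^{-2}k(x^{-1},t)\ .
\end{equation}

\begin{defn} For $g\in\A$ and $\re(x)>0$, let
\begin{equation}\label{Phidef}
\Phi_g(x)=\frac12\,g^*(x)-\frac1{\pi^2}\int_0^\infty k(x,t)\int_1^\infty G(t,u)\,\rho_g(u)\,du\,dt\ .
\end{equation}
Define an operator $S$ by
$$Sg(x)=g(x)+\frac1{(1+x)^2}\,g\Big(\frac1{1+x}\Big)+\Phi_g(1+x)\ .$$
\end{defn}

\begin{thm}\label{thmSolution}
Let $g\in\A$. The integral \eqref{Phidef} converges absolutely, and $f=Sg$ lies in $\A$. It is the unique function in $C^1[0,1]$ such that
$$f-Lf=g-\int g\qquad\hbox{and}\qquad f(0)=0\ .$$
In particular, if $\int g=0$ then $\sum_{n\geq0}L^ng=Sg-h\int Sg$.
\end{thm}

We first deal with convergence. We then show that $\Phi_g$ satisfies an inhomogeneous three-term equation, from which the theorem follows by telescoping. For the rest of this section, fix $g\in\A$ and write $\rho=\rho_g$, $\Phi=\Phi_g$ and $m=\int g$.

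\subsection{Convergence}

\begin{lem}\label{lemrho}
We have $\rho(t^{-1})=t^2\rho(t)$, and $\rho(t)=O(t^{-3})$ for $t\geq1$. Furthermore,
$$\int_1^\infty\rho(t)\,dt=m\ ,\qquad\hbox{and}\qquad\int_0^\infty b(x,t)\,\rho(t)\,dt=\frac\pi2\,g^*(x)\quad\hbox{for } x>0\ .$$
\end{lem}

\begin{proof}
The function $g^*$ is real on the positive axis and satisfies $g^*(z^{-1})=z^2g^*(z)$, which gives the first assertion. It is holomorphic at infinity, with a real Laurent expansion starting in degree $-2$, which gives the second. By Cauchy's theorem,
$$2\int_1^\infty\rho(t)\,dt=\int_0^\infty\rho(t)\,dt=\re\int_0^{i\infty}g^*(z)\,dz=\int_0^\infty g^*(x)\,dx=2m\ .$$
Finally, $\re g^*(it)$ is even in $t$ and $\im g^*(it)$ is odd. Closing the contour to the right gives
$$-2i\int_0^\infty b(x,t)\,\rho(t)\,dt=\int_{-i\infty}^{i\infty}\frac{z\,g^*(z)}{z^2-x^2}\,dz=-\pi i\,g^*(x)\ .$$
\end{proof}

\begin{lem}\label{lemPhi}
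The integral \eqref{Phidef} converges absolutely and is holomorphic for $\re(x)>0$. We have $\Phi(x^{-1})=x^2\Phi(x)$, and $\Phi(x)=-m+O(x^{-2})$ as $x\to+\infty$.
\end{lem}

\begin{proof}
For $t\geq1$ the function $j(it)=e^{2\pi t}+O(1)$ is real. Its derivative has a simple zero at $t=1$, has no other zero, and is asymptotic to $2\pi e^{2\pi t}$. This derivative is therefore $\gg\min(t-1,1)\,e^{2\pi t}$. For $t>u\geq1$ it follows that $e^{-2\pi t}(j(it)-j(iu))$ is $\gg\min(t-u,1)^2$. The same quantity is also equal to $1+O(e^{-2\pi(t-u)})$. Hence
$$G(t,u)=2\pi\max(t,u)+O\Big(\big(1+\big|\log|t-u|\,\big|\big)\,e^{-|t-u|}\Big)\qquad\hbox{for } t,u\geq1\ .$$
By lemma \ref{lemrho} and \eqref{inversion}, we deduce that $\int_1^\infty|G(t,u)\rho(u)|\,du=O(t+t^{-1})$ for all $t>0$. Since $k(x,t)=O(\min(t,t^{-3}))$ locally uniformly for $\re(x)>0$, this proves the first statement. The symmetry of $\Phi$ follows from \eqref{inversion}.

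Let $U(t)$ be the inner integral in \eqref{Phidef}. For $t\geq1$, the above estimate gives
$$U(t)=2\pi mt+2\pi\int_t^\infty(u-t)\rho(u)\,du+O(t^{-3})=2\pi mt+O(t^{-1})\ .$$
Since $U(t)=U(t^{-1})$, the estimate $U(t)=2\pi mt+O(t^{-1})$ holds for $0<t\leq1$ as well. The last statement now follows from $g^*(x)=O(x^{-2})$ and
$$\int_0^\infty k(x,t)\,t\,dt=\frac\pi2\ ,\qquad\int_0^\infty k(x,t)\,\frac{dt}t=\frac\pi{2x^2}\ .$$
\end{proof}

\subsection{The three-term equation}
For a function $\psi$ on the positive real axis, put
$$\B\psi(x)=\psi(x+1)+\frac1{(1+x)^2}\,\psi\Big(\frac x{1+x}\Big)\ .$$

\begin{prop}\label{propResidue}
Fix $u>1$, and for $x>0$ let
$$\psi_u(x)=\int_0^\infty G(t,u)\,k(x,t)\,dt\ ,\qquad b_u(x)=b(x,u)+b(x,u^{-1})\ .$$
Then $\B\psi_u-\psi_u=\pi\,(b_u+\B b_u)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the ideal triangle in the upper half-plane with vertices $-1,0,\infty$. Its sides are the images of the imaginary axis under the modular transformations
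$$M_0(z)=z\ ,\qquad M_1(z)=z-1\ ,\qquad M_2(z)=\frac z{1-z}\ .$$
The function $J(z)=j(z)-j(iu)$ is real on the sides. Its zeros are simple and form the $\SL_2(\Z)$-orbit of $iu$, so they lie on edges of the Farey tessellation, of which $\Delta$ is a face. Thus $J$ has no zero inside $\Delta$, and has the six zeros $M_r(iu)$, $M_r(i/u)$ on its boundary.

Remove from $\Delta$ the discs of radius $\eps$ about these six points, together with the region $\im(z)>Y$ and its modular translates at $0$ and $-1$. Let $C$ be the positively oriented boundary of what remains. Put $\kappa_x(z)=1/(x-z)$. Cauchy's theorem gives $\int_C\kappa_x\,d\log J=0$. Take the real part, and integrate by parts around the closed contour $C$ to obtain
\begin{equation}\label{contour}
\int_C\log|J|\ d(\re\kappa_x)=-\int_C\im\kappa_x\ d\arg J\ .
\end{equation}
We let $\eps\to0$ and $Y\to\infty$. For $M\in\SL_2(\R)$ such that $\xi=M^{-1}(x)$ is finite, one has
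\begin{equation}\label{covariance}
\kappa_x(Mz)=(M^{-1})'(x)\,\kappa_\xi(z)+(\hbox{a real constant})\ .
\end{equation}

On a horizontal segment of length $1$ at height $Y$ we have $\log|J|=O(Y)$ and $J'/J=O(1)$, whereas $\kappa_\xi=O(Y^{-1})$ and $\kappa'_\xi=O(Y^{-2})$. Since $x$ is not a vertex of $\Delta$, it follows from \eqref{covariance} that the three horocyclic arcs contribute $O(Y^{-1})$ to each side of \eqref{contour}.

On the imaginary axis, $d\re\kappa_x(it)=-k(x,t)\,dt$ and $\im\kappa_x(it)=b(x,t)$. The contour runs along $M_0(it)$ with $t$ increasing, and along $M_1(it)$ and $M_2(it)$ with $t$ decreasing. The six small arcs contribute $O(\eps|\log\eps|)$ to the left-hand side of \eqref{contour}. As $M_1^{-1}(x)=x+1$ and $M_2^{-1}(x)=x/(1+x)$, formula \eqref{covariance} shows that the left-hand side tends to $-\psi_u(x)+\B\psi_u(x)$.

On the sides of $\Delta$ the form $d\arg J$ vanishes. Along each small arc $\arg J$ decreases, by an amount which tends to $\pi$. The right-hand side of \eqref{contour} therefore tends to $\pi$ times the sum of the values of $\im\kappa_x$ at the six zeros. By \eqref{covariance}, this sum is $b_u(x)+\B b_u(x)$.
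\end{proof}

Multiply this identity by $\rho(u)$ and integrate over $u>1$. Lemma \ref{lemrho} gives
$$\int_1^\infty b_u(x)\,\rho(u)\,du=\int_0^\infty b(x,u)\,\rho(u)\,du=\frac\pi2\,g^*(x)\ .$$
Thus $\psi=\int_1^\infty\psi_u\,\rho(u)\,du$ satisfies $\B\psi-\psi=\frac{\pi^2}2(g^*+\B g^*)$. Since $\Phi=g^*/2-\psi/\pi^2$ by Fubini's theorem, we conclude that
\begin{equation}\label{threeterm}
\Phi(x)-\Phi(x+1)-\frac1{(1+x)^2}\,\Phi\Big(\frac x{1+x}\Big)=g^*(x)\qquad\hbox{for all } x>0\ .
\end{equation}

\subsection{Proof of theorem \ref{thmSolution}}
By lemma \ref{lemPhi}, the function
$$v(x)=\frac1{(1+x)^2}\,g\Big(\frac1{1+x}\Big)+\Phi(1+x)$$
is holomorphic in a neighbourhood of $\re(x)\geq0$, and $v(x)=-m+O(x^{-2})$ as $x\to+\infty$. In particular $f=g+v$ lies in $\A$. Let $y\geq1$. By the symmetry of $\Phi$, followed by \eqref{threeterm},
\begin{align*}
\frac1{y^2}f\Big(\frac1y\Big)&=\frac1{y^2}\,g\Big(\frac1y\Big)+\frac1{(1+y)^2}\,g\Big(\frac y{1+y}\Big)+\frac1{(1+y)^2}\,\Phi\Big(\frac y{1+y}\Big)\\
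&=\frac1{y^2}\,g\Big(\frac1y\Big)-\frac1{(1+y)^2}\,g\Big(\frac1{1+y}\Big)+\Phi(y)-\Phi(y+1)\\
&=v(y-1)-v(y)\ .
\end{align*}
Summing over $y=x+1,x+2,\ldots$ gives
$$\sum_{n\geq1}\frac1{(x+n)^2}\,f\Big(\frac1{x+n}\Big)=v(x)+m\qquad\hbox{for all } x\geq0\ .$$
On $[0,1]$ this says that $f-Lf=g-m$. As $x\to\infty$, the left-hand side is $f(0)/x+O(x^{-2})$ and the right-hand side is $O(x^{-2})$, so $f(0)=0$. Two solutions differ by a multiple of $h$, and $h(0)\neq0$, which proves uniqueness. The final assertion follows from \eqref{Nproperties}. \qed

\begin{rem}
The homogeneous form of \eqref{threeterm} is the case $s=1$ of the three-term equation of Lewis and Zagier \cite{Lewis, LZ}. The kernel $k$, the integration around an ideal triangle, and the telescoping link with $L$ are taken from their theory of period functions of Maass cusp forms. Here the cusp form is replaced by $\log|J|$, whose singularities produce the inhomogeneous term. The kernel $J'/J$ was used in \cite{DIT} to construct modular integrals with prescribed rational periods.

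The closest precedent for theorem \ref{thmSolution} that we know of concerns the \emph{even} continued fraction map, whose invariant measure is infinite. For its transfer operator $\mathbf T$, Bakan, Hedenmalm, Montes-Rodr\'{\i}guez, Radchenko and Viazovska (\cite{BHMRV}, \S1.4) solve $f\pm\mathbf Tf=e^{\pi inx}$, for $n\neq0$, by integrals of modular functions of level two.
\end{rem}

\section{Examples}

\subsection{Constants}
For $g=1$, uniqueness forces $Sg=0$. Here $\rho_g(u)=2k(1,u)$, and the equation $Sg(0)=0$ becomes
$$\int_0^\infty\!\!\int_0^\infty\log\big|j(it)-j(iu)\big|\,\frac{t\,dt}{(1+t^2)^2}\,\frac{u\,du}{(1+u^2)^2}=\frac{9\pi^2}{16}\ .$$

\subsection{A symmetric kernel}
For $0\leq y\leq1$, let $e_y(x)=(1+xy)^{-2}$ and $K(x,y)=Se_y(x)$. We have
$$e_y^*(z)=\frac1{(1+y+z)^2}+\frac1{(1+(1+y)z)^2}\ ,\qquad\rho_{e_y}(u)=k(1+y,u)+u^{-2}k(1+y,u^{-1})\ .$$
Unfolding the integral over $u$ by \eqref{inversion}, we find that
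\begin{multline}\label{Kformula}
K(x,y)=\frac1{(1+xy)^2}+\frac1{(1+x+y)^2}+\frac1{2(2+x+y)^2}+\frac1{2(2+x+y+xy)^2}\\
-\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty G(t,u)\,k(1+x,t)\,k(1+y,u)\,dt\,du\ .
\end{multline}
If $F$ is a real integrable function and $g=\int F(y)\,e_y\,dy$, then $g\in\A$, and by Fubini's theorem
\begin{equation}\label{superposition}
Sg(x)=\int K(x,y)F(y)\,dy\ ,\qquad\int g=\int\frac{F(y)}{1+y}\,dy\ .
\end{equation}

Let $\overline K$ denote the integral of $K$ over the unit square. The four rational terms in \eqref{Kformula} contribute
$$\log2+\log\frac43+\frac12\log\frac98+\frac12\log\frac{10}9=\frac12\log\frac{80}9\ .$$
For the last term, the function $\alpha(t)=\int k(1+x,t)\,dx=b(1,t)-b(2,t)$ satisfies
$$\alpha(t)+t^{-2}\alpha(t^{-1})=\frac{3t}{1+t^2}\left(\frac1{4+t^2}+\frac1{1+4t^2}\right)=\frac{15\,t}{(4+t^2)(1+4t^2)}\ .$$
Folding both integrals at $1$ therefore produces the integral of theorem \ref{thmHensley}, which converges absolutely by lemma \ref{lemPhi}:
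\begin{equation}\label{Kbar}
\overline K=\frac12\log\frac{80}9-\frac I{\pi^2}\ .
\end{equation}

\subsection{Gauss's problem}
Take $F=1$ in \eqref{superposition}, so that $g=\ell h$. Then $f(x)=\int K(x,y)\,dy$ satisfies $f-Lf=\ell(h-1)$, and \eqref{Nproperties} gives
\begin{equation}\label{N1}
\ell\,(N1)(x)=\overline K\,h(x)-\int K(x,y)\,dy\ .
\end{equation}
Gauss asked for the difference between $\log(1+x)/\ell$ and the Lebesgue measure $m_n(x)=\int_0^xL^n1$ of the set where $T^n\leq x$. Integrating \eqref{N1} evaluates the sum of all these differences:
$$\sum_{n\geq0}\left(m_n(x)-\frac{\log(1+x)}\ell\right)=\frac{\overline K}{\ell^2}\,\log(1+x)-\frac1\ell\int_0^x\!\!\int_0^1K(\xi,y)\,dy\,d\xi\ .$$

\section{Variances of additive costs}
The kernel \eqref{Kformula} computes the variance of every function which is built from a partial quotient and from $\log x$. Define
$$\omega(x)=\int\frac{\log(1+xy)}{(1+xy)^2}\,dy=\frac{x-\log(1+x)}{x(1+x)}\ .$$

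\begin{thm}\label{thmVariance}
Let $F=c\circ a+\beta\log x$, where $\beta$ and the $c(n)$ are real and $\sum c(n)^2/n^2<\infty$. Suppose that $\int Fh=0$. Then the series \eqref{GreenKubo} converges, and
$$\ell\,V(F)=\int\frac{F(x)^2}{1+x}\,dx-2\beta\int F\omega+2\iint K(x,y)\,F(x)F(y)\,dx\,dy\ .$$
\end{thm}

\begin{proof}
We use the change of variables which defines the natural extension of the Gauss map (\cite{IK}, \S1.3). For $n\geq1$ and $x,\eta\in(0,1)$, put $\xi=1/(n+x)$ and $y=1/(n+\eta)$. Then $a(\xi)=a(y)=n$ and
$$\frac\xi{1+\xi\eta}=\frac1{n+x+\eta}=\frac y{1+xy}\ .$$
It follows that $\xi^2e_\eta(\xi)\,|d\eta|=e_y(x)\,|dy|$, and that
$$F(\xi)-\beta\log(1+\xi\eta)=F(y)-\beta\log(1+xy)\ .$$
Multiply these two identities, integrate over $\eta$, and sum over $n$. Since $\int e_\eta(\xi)\,d\eta=\ell h(\xi)$, the result is
$$L(\ell Fh-\beta\omega)=g-\beta\omega\ ,\qquad\hbox{where}\quad g=\int F(y)\,e_y\,dy\ .$$
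Consequently
$$\ell\sum_{n=1}^rL^n(Fh)=\sum_{n=0}^{r-1}L^ng+\beta\,(L^r\omega-\omega)\ .$$
We have $\int g=0$ by \eqref{superposition}. By theorem \ref{thmSolution}, the right-hand side converges uniformly, as $r\to\infty$, to $Sg-\beta\omega$ plus a multiple of $h$. Now integrate against $F$, and use $\int Fh=0$ and \eqref{superposition}.
\end{proof}

By \eqref{deltaV}, this evaluates $\delta^2(c)$ for every cost $c$ as in \S\ref{sectTransfer}. In each case the modular invariant enters through the single integral
$$\int_0^\infty\!\!\int_0^\infty G(t,u)\,\alpha_F(t)\,\alpha_F(u)\,dt\,du\ ,\qquad\alpha_F(t)=\int F(x)\,k(1+x,t)\,dx\ .$$

\begin{example}(Digit frequencies). The digit $n$ has frequency $p=\ell^{-1}\log\big(1+\frac1{n(n+2)}\big)$. The variance of its number of occurrences is governed by $F=\mathbf 1_{a=n}-p$. Here $\alpha_F$ is the rational function
$$\alpha_F(t)=b\big(\tfrac{n+2}{n+1},t\big)-b\big(\tfrac{n+1}n,t\big)-p\,\big(b(1,t)-b(2,t)\big)\ .$$
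\end{example}

\begin{example}(Khinchin and L\'evy). For the logarithm of the product of the first $n$ partial quotients, take $F=\log a-\log K_0$, where $K_0$ is Khinchin's constant. The denominator of the $n$th convergent of $x$ satisfies $\log q_n=-\sum_{i<n}\log T^ix+O(1)$, so for $\log q_n$ one takes $F=\log x+\pi^2/(12\ell)$. By \eqref{deltaV} with $c=1$, the latter has
$$V(F)=\Big(\frac{\pi^2}{12\ell}\Big)^3H\ ,$$
and so it is also evaluated by theorem \ref{thmHensley}.
\end{example}

\section{Hensley's constant}
Theorem \ref{thmVariance} already gives a formula for $H$, in which $\alpha_F$ involves logarithms and arctangents. To obtain the rational weight of theorem \ref{thmHensley} we argue differently, and compare two Laurent expansions of the resolvent. In this section $s=1+\eps$, where $\eps>0$ is small, and $R_s=(1-L_s)^{-1}$. Define linear forms
$$\mu(f)=\int f\ ,\qquad\nu(f)=\ell\,f(0)\ .$$
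They satisfy $\mu(h)=\nu(h)=\mu(1)=1$.

\subsection{Reduction to Dirichlet series}

\begin{lem}\label{lemReduction}
We have
$$\frac1{1-\lambda(s)}=\mu R_s1+\nu R_sh-\nu R_s1+\frac{\overline K}\ell+O(\eps)\ .$$
\end{lem}

\begin{proof}
Differentiating $\Pi_s^2=\Pi_s$ shows that $\Pi_1\Pi_1'\Pi_1=0$. Since $\mu=\mu\Pi_1$ and $h=\Pi_1h$, we get $\mu\Pi_sh=1+O(\eps^2)$. By \eqref{resolvent} and $Nh=0$, it follows that
$$\mu R_sh=\frac1{1-\lambda(s)}+O(\eps)\ .$$
Next, $(\mu-\nu)\Pi_s$ and $\Pi_s(h-1)$ both vanish at $s=1$. Hence $(\mu-\nu)\Pi_s(h-1)=(\mu-\nu)\Pi_s^2(h-1)$ is $O(\eps^2)$, and \eqref{resolvent} and \eqref{Nproperties} give
$$(\mu-\nu)R_s(h-1)=(\mu-\nu)N(h-1)+O(\eps)=\nu N1+O(\eps)\ .$$
Setting $x=0$ in \eqref{N1}, and recalling that $K(0,y)=0$, we find that $\nu N1=\overline K/\ell$. Expanding the left-hand side completes the proof.
\end{proof}

The three terms which involve $R_s$ are Dirichlet series over the rationals, of the kind used in \cite{BV}. For $f\in C^2[0,1]$, consider the trapezoidal sums and their generating series
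$$\Sigma_q(f)=\frac{f(0)+f(1)}2+\sum_{0<p<q}f\Big(\frac pq\Big)\ ,\qquad Z(f,s)=\frac2{\zeta(2s)}\sum_{q\geq1}\frac{\Sigma_q(f)}{q^{2s}}\ .$$
Thus $Z(f,s)$ is the sum of $q^{-2s}f(p/q)$ over the reduced fractions in $[0,1]$, where $0$ and $1$ are counted once and all others twice. With the usual notation $p_n/q_n=[0;a_1,\ldots,a_n]$ for convergents,
$$R_sf(x)=\sum_{n\geq0}\ \sum_{a_1,\ldots,a_n\geq1}\frac1{(q_n+q_{n-1}x)^{2s}}\,f\Big(\frac{p_n+p_{n-1}x}{q_n+q_{n-1}x}\Big)\ .$$
In this sum, $p_n/q_n$ runs through the rationals in $[0,1]$ with exactly these multiplicities. So does $q_{n-1}/q_n=[0;a_n,\ldots,a_1]$. Put $\phi_s(y)=\int(1+xy)^{-2s}dx$, so that $\phi_1=\ell h$. Then
\begin{equation}\label{threeZ}
\mu R_s1=Z(\phi_s,s)\ ,\qquad\nu R_sh=Z(\phi_1,s)\ ,\qquad\nu R_s1=\ell\,Z(1,s)\ .
\end{equation}

\subsection{Constant terms}
To begin with,
\begin{equation}\label{Z1}
Z(1,s)=\frac{2\,\zeta(2s-1)}{\zeta(2s)}=\frac{12}{\pi^2}\left(\frac1{2\eps}+\gamma-\frac{\zeta'(2)}{\zeta(2)}\right)+O(\eps)\ .
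\end{equation}

\begin{lem}\label{lemConstant}
We have
$$Z(\phi_s,s)+Z(\phi_1,s)=2\ell\,Z(1,s)+\frac{12}{\pi^2}\Big(\frac32\,\ell^2-\ell\Big)+O(\eps)\ .$$
\end{lem}

\begin{proof}
The trapezoidal rule gives $\Sigma_q(f)=q\int f+O(\|f''\|_\infty/q)$. Uniformly for $f$ in a bounded subset of $C^2[0,1]$, we therefore have
$$Z(f,s)=Z(1,s)\int f+\frac{12}{\pi^2}\,\tau(f)+O(\eps)\ ,\qquad\tau(f)=\sum_{q\geq1}\frac1{q^2}\Big(\Sigma_q(f)-q\int f\Big)\ .$$
Now $\phi_s=\phi_1-2\eps\,\omega+O(\eps^2)$ in $C^2[0,1]$. By \eqref{Z1}, the left-hand side in the lemma equals
$$2\ell\,Z(1,s)+\frac{12}{\pi^2}\Big(2\tau(\phi_1)-\int\omega\Big)+O(\eps)\ .$$
It remains to compute two constants. First,
$$\int\omega=\int\left(\frac1{1+x}-\frac{\log(1+x)}x+\frac{\log(1+x)}{1+x}\right)dx=\ell-\frac{\pi^2}{12}+\frac{\ell^2}2\ .$$
Second, we have
$$\Sigma_q(\phi_1)=\frac14+\sum_{p=1}^q\frac q{q+p}=\frac14+q\ell-q\int\frac{x^{2q}}{1+x}\,dx\ .$$
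Using $\int\log(1-x)\,dx/(1+x)=-\mathrm{Li}_2(1/2)=\ell^2/2-\pi^2/12$, we obtain
$$\tau(\phi_1)=\frac{\pi^2}{24}+\int\frac{\log(1-x^2)}{1+x}\,dx=\ell^2-\frac{\pi^2}{24}\ .$$
Thus $2\tau(\phi_1)-\int\omega=\frac32\ell^2-\ell$.
\end{proof}

\subsection{Proof of theorem \ref{thmHensley}}
Since $\lambda=e^P$ and $P(1)=0$,
$$\frac1{1-\lambda(s)}=-\frac1{P'(1)\,\eps}+\frac{P''(1)}{2P'(1)^2}+\frac12+O(\eps)\ .$$
Compare constant terms in lemma \ref{lemReduction}, using \eqref{threeZ}, \eqref{Z1} and lemma \ref{lemConstant}. This gives
$$\frac{P''(1)}{2P'(1)^2}+\frac12=\frac{12\ell}{\pi^2}\left(\gamma-\frac{\zeta'(2)}{\zeta(2)}+\frac32\,\ell-1\right)+\frac{\overline K}\ell\ .$$
By \eqref{Hdef}, it follows that
$$H=\frac{144\,\ell^2}{\pi^4}\left(3\ell+2\gamma-2\,\frac{\zeta'(2)}{\zeta(2)}-2\right)+\frac{12}{\pi^2}\,\big(2\overline K-\ell\big)\ .$$
Finally, $2\overline K-\ell=\log\frac{40}9-2I/\pi^2$ by \eqref{Kbar}. \qed

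\begin{rem}
The first two terms in theorem \ref{thmHensley} are approximately $1.6860$ and $1.8136$. A rough quadrature gives $I\approx12.11$, and hence $H\approx0.516$. This agrees with the value obtained from the transfer operator in \cite{FV, Lhote}.
\end{rem}

\section{Further comments}

\subsection{Higher derivatives}
Since $S$ maps $\A$ to itself, it can be iterated. Write $\lambda(1+\eps)=\sum\lambda_r\eps^r$ and $L_{1+\eps}=\sum L^{(r)}\eps^r$, where
$$L^{(r)}f(x)=\frac{(-2)^r}{r!}\sum_{n\geq1}\frac{\log^r(x+n)}{(x+n)^2}\,f\Big(\frac1{x+n}\Big)\ .$$
For $f\in\A$ this series converges uniformly near the disc with diameter $[0,1]$, so $L^{(r)}$ preserves $\A$.

\begin{prop}
Let $f_0=1/(1+x)$. The numbers $\lambda_r$, together with functions $f_r\in\A$, are determined recursively for $r\geq1$ by
$$g_r=\sum_{i=1}^r\big(L^{(i)}-\lambda_i\big)f_{r-i}\ ,\qquad\int g_r=0\ ,\qquad f_r=Sg_r\ .$$
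Thus $\lambda_r$ is given by an explicit expression in which the integral \eqref{Phidef} is nested at most $r-1$ times.
\end{prop}

\begin{proof}
Let $\sum f_r\eps^r$ be the expansion in $C^1[0,1]$ of the eigenfunction for $\lambda(1+\eps)$ which takes the value $1$ at $0$. The eigenvalue equation says that $f_r-Lf_r=g_r$, and we have $f_r(0)=0$ for $r\geq1$. Integrating gives $\int g_r=0$, which determines $\lambda_r$ because $\int f_0=\ell\neq0$. By induction $g_r\in\A$, so $f_r=Sg_r\in\A$ by theorem \ref{thmSolution}.
\end{proof}

\subsection{Conclusion}
We have expressed the variances of the regular continued fraction, and of the standard Euclidean algorithm, by integrals of $\log|j(it)-j(iu)|$. The centred and odd algorithms of \cite{BV} have not been treated. Nor do we know whether the integral $I$ can itself be reduced to logarithms and to values and derivatives of the zeta function. By theorem \ref{thmHensley}, this is now equivalent to the same question for $H$.

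\end{document}
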